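# A short proof that Lipschitz density is not a bi-Lipschitz invariant of the target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajłasz proved that the density of Lipschitz maps in $W^{1,n}(M,X)$ can be destroyed by a bi-Lipschitz deformation of the target $X$. We give a short proof from textbook facts. The target is the closure of the graph of one explicit function, and the deformation is given by one formula.

## 1. Introduction

For a closed Riemannian manifold $M$ and a set $X\subset\mathbb R^\nu$, let $W^{1,p}(M,X)$ be the set of maps in $W^{1,p}(M,\mathbb R^\nu)$ with values in $X$ almost everywhere. It carries the metric of the Sobolev norm $\|\cdot\|_{1,p}$. A map into $X$ is called smooth if it is smooth as a map into $\mathbb R^\nu$.

**Theorem** (Hajłasz [1, Theorem 1.7]). *Let $n\ge2$. There are a compact connected set $X\subset\mathbb R^{n+2}$ and a bi-Lipschitz homeomorphism $\Phi:\mathbb R^{n+2}\to\mathbb R^{n+2}$ such that, for $Y=\Phi(X)$ and every closed $n$-dimensional manifold $M$:*

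*(a) $C^\infty(M,X)$ is dense in $W^{1,n}(M,X)$;*

*(b) $\operatorname{Lip}(M,Y)$ is not dense in $W^{1,n}(M,Y)$.*

### Previous work

The only complete proof I know is the original one, which has four stages.

1. A singular sphere is built from a double series of bump functions. A packing argument shows that it is not a Lipschitz image of $M$.
2. A homotopy theorem of White and the mod 2 degree show that Lipschitz maps into this sphere are not dense.
3. Smooth spheres converging to it are added, and all are joined by a nowhere rectifiable curve. Part (a) then follows with the Schoen–Uhlenbeck density theorem [4].
4. The smooth spheres are wrinkled by gluing bi-Lipschitz maps of infinitely many boxes. Part (b) follows by comparing lengths of curves.

The same set is used again in [2]. Hajłasz and Schikorra [3] simplified stages 1 and 2 for $M=S^n$, using a damped version of the classical function $\sin\log\log(e/|x|)$. Their paper addresses a different question and does not treat stages 3 and 4.

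### What is new

I keep Hajłasz's plan: smooth pieces approach a singular piece, nonrectifiability keeps Sobolev maps within one piece, and $\Phi$ wrinkles the smooth pieces. As in [3], the singularity comes from $\sin\log\log$. The simplifications are these.

- **The target is the closure of one graph.** It is automatically connected, and nothing is glued.
- **The smooth pieces are graphs over a convex set.** Ordinary mollification replaces the Schoen–Uhlenbeck theorem. The singular piece is handled by the identity (2) below.
- **One formula wrinkles all the smooth pieces.** The resulting identity (3) replaces the boxes and the length comparison.
- **The only topological input is Brouwer's theorem.** No packing estimate or homotopy theory of Sobolev maps is needed.

The bi-Lipschitz constant of $\Phi$ can be taken arbitrarily close to $1$. The same proof also covers every exponent $1<p\le\dim M$ (Section 6).

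Besides the chain rule and mollification, we use four standard facts:

- Sobolev functions are characterized by absolute continuity on almost every coordinate line, with integrable derivatives.
- Almost every value of a smooth map is regular (Sard).
- $W^{1,p}(S^{n-1})$ embeds continuously in $C^0(S^{n-1})$ for $p>n-1$ (Morrey).
- A continuous map $g:\{|x|\le r\}\to\mathbb R^n$ on a ball in $\mathbb R^n$, with $g(x)\cdot x>0$ for $|x|=r$, has a zero (Brouwer).

Components of $M$ can be treated separately, so we assume that $M$ is connected.

## 2. The set $X$

Write points of $\mathbb R^{n+2}$ as $(x,t,z)\in\mathbb R^n\times\mathbb R\times\mathbb R$, and let $B$ be the closed unit ball of $\mathbb R^n$. Fix

- a continuous function $w:[0,1]\to\mathbb R$ with $w(0)=0$ and infinite variation on every interval (any continuous nowhere differentiable function has this last property);
- a smooth nonincreasing function $\chi:\mathbb R\to[0,1]$ with $\chi(0)=1$ and $\chi(1)=0$.

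Put $h(x)=\log\log(e/|x|)$ and $h(0)=\infty$. For $(x,t)$ in $D=(B\times[0,1])\setminus\{(0,0)\}$, define
$$
f(x,t)=\int_0^{h(x)}\chi(ts)\cos s\,ds,\qquad P_t(x)=\bigl(x,\ t,\ f(x,t)+w(t)\bigr).
$$
The target is
$$
X=\overline{\{P_t(x):(x,t)\in D\}}. \tag{1}
$$

The function $f$ is smooth on a neighbourhood of $D$. This is clear where $x\ne0$. Near $(0,t_0)$ with $t_0>0$, the upper limit of integration can be replaced by the constant $2/t_0$. For $x\neq0$ we have
$$
f(x,0)=\sin h(x),\qquad \nabla_xf(x,t)=\chi(th(x))\,\nabla_xf(x,0). \tag{2}
$$
Also $|f|\le1$, since for $a\ge0$ integration by parts gives
$$
\Bigl|\int_0^a\chi(ts)\cos s\,ds\Bigr|\le\chi(ta)+\int_0^a\bigl(-t\chi'(ts)\bigr)\,ds=1 .
$$

Thus $X$ is the closure of the graph of a bounded continuous function on the connected set $D$. Hence $X$ is compact and connected. The closure adds only points over $(x,t)=(0,0)$. Since $|f|\le 1$, $w(0)=0$ and $f(x,0)=\sin h(x)$, these are exactly the points with $|z|\le1$. So $X$ is the disjoint union of the following sets, which we call *leaves*:
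$$
S_t=P_t(B)\quad(0<t\le1),\qquad S_0=P_0(B\setminus\{0\}),\qquad I=\{(0,0)\}\times[-1,1].
$$

**Lemma.** *A Lipschitz map $M\to X$ takes all its values in one leaf. A map $u\in W^{1,n}(M,X)$ takes its values in one leaf almost everywhere.*

*Proof.* We first show that every rectifiable curve $(x(\cdot),t(\cdot),z(\cdot))$ in $X$ lies in one leaf.

Suppose that $t$ is not constant. Then on some subarc it runs from one end of an interval $[a,b]$ to the other without leaving it, where $0<a<b$. On this subarc $w(t)=z-f(x,t)$ has finite variation, because $f$ is Lipschitz on $B\times[a,b]$. But $t$ passes in order through the points of any partition of $[a,b]$. So the variation of $w(t)$ is at least that of $w$ on $[a,b]$, which is infinite. Hence $t$ is constant.

If the curve met both $S_0$ and $I$, there would be an open parameter interval on which $x\ne0$, with $x\to0$ at one endpoint. There $h(x)$ is continuous and tends to $\infty$, so $z=\sin h(x)$ has no limit. This contradicts the continuity of $z$, and proves the claim about curves.

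The assertion about Lipschitz maps follows, since $M$ is connected.

For Sobolev maps, label the leaves by the bounded Borel function $\ell$ equal to $t$ on $S_t$ and to $-1$ on $I$. In a coordinate cube, choose a representative of $u$ that is absolutely continuous on almost every segment parallel to an axis. Since $X$ is closed, $u$ maps almost every such segment into $X$, and hence into one leaf. So $\ell\circ u$ is constant on these segments, and its distributional gradient vanishes. As $M$ is connected, $\ell\circ u$ is constant almost everywhere. ∎

## 3. Proof of (a)

Smooth maps are dense in $W^{1,n}(M,C)$ when $C$ is compact and convex. Indeed, mollifying in charts and patching with a partition of unity both preserve the condition of having values in $C$.

Let $u=(v,\tau,z)\in W^{1,n}(M,X)$. By the Lemma there are three cases.

*The values of $u$ lie in $I$.* This leaf is convex, so we are done.

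*The values of $u$ lie in $S_t$ with $t>0$.* Choose $v_j\in C^\infty(M,B)$ converging to $v$ in $W^{1,n}$. Since $P_t$ is smooth on a neighbourhood of $B$, the maps $P_t\circ v_j\in C^\infty(M,X)$ converge to $P_t\circ v=u$ in $W^{1,n}$.

*The values of $u$ lie in $S_0$.* Then $v\ne0$ and $z=f(v,0)$ almost everywhere. Along almost every coordinate segment, $u$ is absolutely continuous and stays in $S_0$, so the ordinary chain rule applies to $z$ there. By (2), for $t>0$,
$$
\nabla\bigl(f(v,t)\bigr)=\chi(th(v))\,\nabla z\quad\text{a.e.}
$$
As $t\downarrow0$, we have $\chi(th(v))\to1$ and $f(v,t)+w(t)\to z$, boundedly and almost everywhere. By dominated convergence, $P_t\circ v\to u$ in $W^{1,n}$. Each $P_t\circ v$ is a limit of smooth maps into $X$ by the previous case, and hence so is $u$. ∎

## 4. The map $\Phi$

Fix any $0<\varepsilon\le\frac12$. Let $x^1$ denote the first coordinate of $x$, and define
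$$
\varphi(s,t)=\inf_{k=0,1,2,\dots}\Bigl(\operatorname{dist}(s,2^{-k}\mathbb Z)+|t-2^{-k}|\Bigr),
\qquad
\Phi(x,t,z)=\bigl(x,\ t+\varepsilon\varphi(x^1,t),\ z\bigr).
$$
The function $\varphi$ is $\sqrt2$-Lipschitz on $\mathbb R^2$, so $\Phi-\mathrm{id}$ is a contraction. Therefore $\Phi$ is onto, by the contraction principle, and it changes distances by factors between $1-\sqrt2\varepsilon$ and $1+\sqrt2\varepsilon$. Since $\varphi(s,0)=0$, the map $\Phi$ fixes $S_0$ and $I$ pointwise.

*For every $t>0$, the function $\varphi(\cdot,t)$ is piecewise linear with slopes $\pm1$.* To see this, choose $m\ge0$ with $2^{-m}\le t$. The term with $k=m$ is at most $t-2^{-m-1}$, while every term with $k>m$ is at least $t-2^{-m-1}$. So $\varphi(\cdot,t)$ is the minimum of the finitely many terms with $k\le m$, each of which is piecewise linear with slopes $\pm1$.

## 5. Proof of (b)

**The map that cannot be approximated.** The function $\sin h$ belongs to $W^{1,n}$ on the unit ball. Indeed, it is bounded and smooth away from $0$, and since $n\ge2$,
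$$
\int_B|\nabla h|^n\,dx=c_n\int_0^1\frac{dr}{r\log^n(e/r)}<\infty .
$$

Take a smooth map $M\to\mathbb R^n$ whose image has interior points, such as a chart multiplied by a cutoff. By Sard's theorem its image contains a regular value. Subtracting this value and rescaling, we get a smooth map $v:M\to B$ with a finite nonempty set of zeros, near each of which it is a diffeomorphism. Hence
$$
u=(v,\,0,\,\sin h(v))\in W^{1,n}(M,S_0)\subset W^{1,n}(M,Y),
$$
and the first component $v^1$ of $v$ satisfies $\|\nabla v^1\|_n>0$.

Suppose that Lipschitz maps $u_j=(v_j,\tau_j,z_j):M\to Y$ converge to $u$ in $W^{1,n}$. By the Lemma, $\Phi^{-1}\circ u_j$ maps $M$ into a single leaf $L_j$.

**The wrinkles force $L_j=S_0$.** If $L_j=S_t$ with $t>0$, then $\tau_j=t+\varepsilon\varphi(v_j^1,t)$. Since the slopes of $\varphi(\cdot,t)$ are $\pm1$, the chain rule gives
$$
|\nabla\tau_j|=\varepsilon\,|\nabla v_j^1|\quad\text{a.e.} \tag{3}
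$$
(Where $v_j^1$ equals one of the countably many corners of $\varphi(\cdot,t)$, both gradients vanish almost everywhere.) If $L_j=I$, then (3) also holds, because both sides are zero.

But $\|\nabla\tau_j\|_n\to0$, while $\|\nabla v_j^1\|_n\to\|\nabla v^1\|_n>0$. So for large $j$, (3) fails and $L_j=S_0$. In particular, $v_j$ has no zeros.

**Brouwer's theorem gives a zero.** We use the standard slicing argument, familiar from the example $x/|x|$ of [4]. Take $v$ as a chart near one of its zeros, so that $v(x)=x$ for $|x|\le\rho$. Pass to a subsequence with $\sum_j\|v_j-v\|_{1,n}^n<\infty$. By Fubini's theorem in polar coordinates, there is $r\in(0,\rho)$ such that
$$
\sum_j\|v_j-v\|^n_{W^{1,n}(\{|x|=r\})}<\infty .
$$
By Morrey's embedding, $v_j\to v$ uniformly on this $(n-1)$-dimensional sphere. For large $j$ we therefore have $v_j(x)\cdot x>0$ whenever $|x|=r$, so $v_j$ has a zero. This contradiction proves (b) and completes the proof of the Theorem. ∎

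## 6. Other exponents

Hajłasz writes in [1] that he believes his counterexamples have counterparts for exponents $p\ne\dim M$. The proof above confirms this for the Theorem whenever $1<p\le\dim M$: take $n=\lceil p\rceil$ in the following statement.

**Proposition.** *Let $X,Y\subset\mathbb R^{n+2}$ be as above, and let $M$ be a closed manifold of any dimension. Then $C^\infty(M,X)$ is dense in $W^{1,p}(M,X)$ for all $1\le p<\infty$. If $\dim M\ge n$ and $n-1<p\le n$, then $\operatorname{Lip}(M,Y)$ is not dense in $W^{1,p}(M,Y)$.*

*Proof.* The Lemma and Section 3 use neither the value of the exponent nor the dimension of $M$. This gives the first assertion.

For the second, construct $v$ as in Section 5, starting from the first $n$ coordinates of a chart. Its zero set is nonempty and compact, and near each zero there are coordinates $(x,y)$ in which $v(x,y)=x$. Hence $u=(v,0,\sin h(v))$ belongs to $W^{1,n}(M,Y)\subset W^{1,p}(M,Y)$.

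If Lipschitz maps $u_j:M\to Y$ converged to $u$ in $W^{1,p}$, then (3) would again show that $v_j$ has no zeros for large $j$. Fubini's theorem in $(r,y)$ gives a sphere $\{|x|=r\}\times\{y\}$ on which a subsequence of $v_j$ converges to $v$ in $W^{1,p}$. The convergence is uniform because $p>n-1$. Brouwer's theorem on $\{|x|\le r\}\times\{y\}$ gives the same contradiction. ∎
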